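\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, fullpage}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{beurlingth}{Beurling's Theorem}

\begin{document}

\title[The optimal weights in a completeness lemma]{The optimal weights in a completeness lemma in minimal surface theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all monotone weights for which the completeness lemma of MacLane and Voss remains true, both for holomorphic and for meromorphic functions without zeros.
\end{abstract}

\maketitle

Our main result gives the exact range of validity of the weighted completeness lemma of Okuyama and Yamanoi \cite{OY}.

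\begin{theorem}\label{th:main}
Let $W:[0,\infty)\to[1,\infty)$ be non-decreasing, and let $N(z)$ be any one of the functions
\begin{gather*}
|z|,\qquad \Re z,\qquad 2|\Im z|,\qquad \tau(z):=|z|^2/\Re z
\end{gather*}
on $\bH_+:=\{\Re z>0\}$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $\displaystyle\int_0^\infty e^{-t/2}\log W(t)\,dt<\infty$.
\item[(ii)] A zero-free holomorphic function $f$ on $\{|\zeta|>1\}$ is meromorphic at $\infty$ whenever
\begin{gather}
\int_\gamma W(N(\log\zeta))\,|f(\zeta)||d\zeta|=\infty\label{eq:complete}
\end{gather}
for all real-analytic curves $\gamma:[0,1)\to\{|\zeta|>1\}$ tending to $\infty$ and all continuous branches of $\log\zeta$ along $\gamma$.
\end{enumerate}
If {\rm(i)} fails, then some zero-free transcendental entire function satisfies \eqref{eq:complete} even for all locally rectifiable $\gamma$ tending to $\infty$.
\end{theorem}

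When poles are admitted, the threshold is much lower.

\begin{theorem}\label{th:poles}
Let $W$ be as above, and let $N(z)$ be one of $|z|$, $\Re z$ and $\tau(z)$. Then {\rm(ii)} holds for all zero-free meromorphic functions $f$ on $\{|\zeta|>1\}$ if and only if $\log W(t)=O(t)$ as $t\to\infty$.
\end{theorem}

For $W\equiv1$, statement (ii) is the lemma of MacLane and Voss (see \cite[p.\ 89]{O}). Okuyama and Yamanoi \cite{OY}, answering a question of Umehara and Yamada \cite{UY}, proved it for the weights $|\log\zeta|^n$. By Theorem \ref{th:main}, a weight given for large values of $|\log\zeta|$, respectively $|\arg\zeta|$, by
\begin{gather*}
\exp\left(\frac{e^{|\log\zeta|/2}}{|\log\zeta|^{p}}\right)
\qquad\text{or}\qquad
\exp\left(\frac{e^{|\arg\zeta|}}{|\arg\zeta|^{p}}\right)
\end{gather*}
is allowed precisely when $p>1$. Infinitely many zeros cannot be admitted for any $W$, since $\prod_{k\ge1}(1-\zeta/4^k)$ is bounded away from $0$ on the union of the annuli $\{2\cdot4^k\le|\zeta|\le3\cdot4^k\}$.

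The other closely related results concern asymptotic paths. Huber \cite{H} extended the unweighted lemma to subharmonic functions, and Lewis, Rossi and Weitsman \cite{LRW} obtained a path on which the function also grows faster than every multiple of $\log|\zeta|$. The critical exponent $1/2$ is due to Barth, Brannan and Hayman \cite{BBH}, who studied the pointwise growth of harmonic functions along paths. In particular, they constructed a non-constant harmonic function which stays above $|\zeta|^{1/2}$ on no path to $\infty$. Rossi and Weitsman \cite{RW} (see also Wu \cite{Wu}) combined the growth $|\zeta|^{1/2-o(1)}$ with bounds for the length of the path, which gives the weights $\exp(|\zeta|^\alpha)$ for $\alpha<1/2$. We claim no novelty for pointwise estimates in terms of $|\zeta|$ alone. Here we must control the winding and the length of the path up to the exact threshold, and beyond the threshold we need a complete metric, which a pointwise counterexample does not provide.

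We build paths step by step, as in \cite{LRW}. The winding is controlled by a harmonic measure estimate in the spirit of Ahlfors's spiral theorem \cite{A}. The counterexample uses Runge's theorem to produce completeness, as Jorge and Xavier did in \cite{JX}, together with the classical approximation by slit mappings (compare the exposing of boundary points in \cite{FW}).

\begin{proof}[Proof of Theorem \ref{th:main}]
We write $\Phi:=\log W$. The open disc with center $z$ and radius $r$ is denoted by $\bD_r(z)$, with $\bD_r:=\bD_r(0)$ and $\bD:=\bD_1$. We shall only use that $N$ is continuous and that, for some $\lambda\in\bR$,
\begin{gather}
\max\{0,\Re((1-i\lambda)^2z)\}\le N(z)\le\tau(z)\quad\text{on }\bH_+,\label{eq:gauge}
\end{gather}
so the theorem holds for every such $N$. For $2|\Im z|$ take $\lambda=1$, and for the other three functions take $\lambda=0$. The function $\tau(x+iy)=x+y^2/x$ is convex on $\bH_+$.

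A curve $\gamma$ tending to $\infty$, together with a branch of $\log\zeta$, is the same as a curve $\Gamma=\log\gamma$ in $\bH_+$ with $\Re\Gamma\to\infty$. The integral in \eqref{eq:complete} then equals
\begin{gather*}
I(f,\Gamma):=\int_\Gamma W(N(z))\,|f(e^z)e^z||dz|.
\end{gather*}
The first lemma disposes of real-analyticity. It also shows that the theorems are unchanged if one prescribes, say, the principal branch of $\log\zeta$ at $\gamma(0)$.

\begin{lemma}\label{lem:analytic}
Let $\rho\ge0$ be continuous on a domain $G\subset\bH_+$. If $G$ contains a piecewise smooth curve $\Gamma$ with $\Re\Gamma\to\infty$ and $\int_\Gamma\rho|dz|<\infty$, then it contains a real-analytic curve with these two properties which starts in any given non-empty open subset of $G$.
\end{lemma}

\begin{proof}
Prolong $\Gamma$ backwards, and round off its corners with summable changes in the integral. We may thus assume that $\Gamma$ is a regular $C^1$ curve on $(-1,1)$ with $\Gamma(0)$ in the given set. By Whitney's approximation theorem \cite[Lemma 6]{Wh}, for each positive continuous function $\epsilon(t)$ there is a real-analytic $\Gamma_1$ with $|\Gamma_1-\Gamma|+|\Gamma_1'-\Gamma'|<\epsilon$ on $(-1,1)$. If $\epsilon<1$ is small enough, then $\Gamma_1$ is a regular curve in $G$, the point $\Gamma_1(0)$ is in the given set, and $\rho(\Gamma_1)|\Gamma_1'|\le\rho(\Gamma)|\Gamma'|+1$. Restrict $\Gamma_1$ to $[0,1)$.
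\end{proof}

Our curves will be assembled from the following pieces.

\begin{lemma}\label{lem:step}
There is an absolute constant $\ell\ge100$ with the following property. Let $V\ge0$ be continuous and subharmonic on $\bD_\ell(z_0)$ and harmonic where it is positive, and let $v:=V(z_0)>0$. Then a piecewise smooth curve in $\{V>v/2\}$ of length less than $\ell$ joins $z_0$ to a point $z'$ such that either
\begin{enumerate}
\item[(a)] $V(z')\ge2v$, or
\item[(b)] $\Re z'\ge\Re z_0+1$ and $V>v/2$ on the segment $[z'-\pi i,z'+\pi i]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $z_0=0$ and $v=1$. Let $G$ be the component of $\{V>1/2\}$ containing $0$, and for $z\in G$ let $\delta(z)$ be the infimum of the lengths of polygonal curves in $G$ from $0$ to $z$. Then $\delta(z)\ge|z|$, and $\delta$ is locally Lipschitz with $|\nabla\delta|\le1$. Suppose that (a) cannot be achieved, so that $V<2$ on $\{\delta<\ell\}$. Define on $G$
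\begin{gather*}
\eta:=\min\left\{1,\frac{\log^+(\ell/(2\delta))}{\log(\ell/40)}\right\},\qquad V_1:=(V-2/3)^+.
\end{gather*}
The function $\eta^2V_1$ is Lipschitz with compact support in $G$, where $V$ is harmonic. So $\int_G\nabla V\cdot\nabla(\eta^2V_1)=0$, and the Cauchy--Schwarz inequality gives
\begin{gather*}
\int_{G\cap\{V>2/3\}}\eta^2|\nabla V|^2\le4\int_GV_1^2|\nabla\eta|^2
\le\frac{8}{\log^2(\ell/40)}\int_{\bD_{\ell/2}}\frac{dx\,dy}{\max\{20,|z|\}^2}.
\end{gather*}
The right side tends to $0$ as $\ell\to\infty$. On $A:=\{\delta<20,\ V>2/3\}\subset\bD_{20}$ we have $\eta=1$, so $\int_A|\nabla V|<1/30$ for a suitable absolute constant $\ell$. By the coarea formula, there is a regular value $t\in(2/3,1)$ of $V$ such that $A\cap\{V=t\}$ has length less than $1/10$.

Consider a component of $\{V=t\}$ which contains a point of $\{\delta<10\}$. It cannot contain an arc of length $1/10$ through this point, for such an arc would lie in $A$. Hence it is a Jordan curve in $A$. There are finitely many such components $c_1,\ldots,c_n$, of total length less than $1/10$. By the maximum principle, $V\le t$ inside each $c_j$. Thus $0$ is outside $c_j$, and, $t$ being a regular value, $V>t$ immediately outside $c_j$.

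Choose $z'\in[1,2]$ such that the vertical line through $z'$ meets no $c_j$. Travel along $[0,z']$ from $0$. On meeting a curve $c_j$, follow it to its last point on $[0,z']$, and then go on along the segment. In this way we reach $z'$ within $\{V\ge t\}$ after a length less than $3$. Continuing vertically for a length $\pi$ in either direction, we meet no point of $\{V=t\}$, because the first one would satisfy $\delta<10$ and so lie on some $c_j$. Hence (b) holds.
\end{proof}

We next estimate the winding. Let $\omega_\Omega(z,E)$ denote harmonic measure. We need the following classical inequality.

\begin{beurlingth}[{\cite[Chapter IV, Theorem 5.3]{GM}}]
Let $\Omega$ be a Jordan domain, $E$ a finite union of arcs of $\partial\Omega$, and $\sigma$ a Jordan arc in $\Omega$ from $z_0\in\Omega$ to $\partial\Omega\setminus E$. If $\mathcal L$ is the extremal distance between $\sigma$ and $E$ in $\Omega\setminus\sigma$, then $\omega_\Omega(z_0,E)\le(8/\pi)e^{-\pi\mathcal L}$.
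\end{beurlingth}

\begin{lemma}\label{lem:spiral}
Let $\Re z_0>5$, $z_1:=5+i\Im z_0$ and $b:=2\pi+|z_1|+|z_0-z_1|$. Let $\Omega\ni z_0$ be the interior of an analytic Jordan curve in $\{\Re z>5\}$, and suppose that $\exp$ is injective on $X:=\overline\Omega\cup[z_1,z_0]$. Then for every $t>0$,
\begin{gather*}
\omega_\Omega(z_0,\partial\Omega\cap\{\tau\ge t\})\le\frac8\pi\,e^{(b^2-t)/2}.
\end{gather*}
\end{lemma}

\begin{proof}
We may assume that $t>b^2$, so that $\tau<t$ on $[z_1,z_0]$. Let $\sigma$ be the part of this segment from $z_0$ to the first point of $\partial\Omega$. Apart from finitely many points, $\partial\Omega\cap\{\tau\ge t\}$ is a finite union $E$ of closed arcs, which we may assume non-empty.

For $x\ge5$, let $K_x$ be the component of $X\cap\{\Re z\le x\}$ containing $z_1$, and let $a$ be the infimum of those $x$ for which $K_x$ meets $E$. Then $K:=\bigcap_{x>a}K_x$ is a continuum in $X\cap\{\Re z\le a\}$ which contains $z_1$ and some point $p\in E$. Put $x_p:=\Re p\in(5,a]$.

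\begin{claim}\label{cl:length}
Every rectifiable curve $\beta$ in $X$ from $z_1$ to $E$ has length at least $|p|-2\pi-|z_1|$ within $\{\Re z\le x_p+\pi\}$.
\end{claim}

\begin{proof}
By symmetry, assume that $\Im p\ge0$. By the definition of $a$, an initial arc $\beta'$ of $\beta$ joins the two sides of the strip $\{5\le\Re z\le a\}$ inside this strip. The union of $K$, the downward vertical ray from $z_1$ and the upward vertical ray from $p$ is a connected subset of the strip, unbounded above and below. So it meets $\beta'+2\pi i$. Now $\beta'+2\pi i$ is disjoint from $K\subset X$, and it meets the line $\{\Re z=5\}$ only at $z_1+2\pi i$. Therefore it meets the ray from $p$. This gives a point $p'\in\beta$ with $\Re p'=x_p$ and $\Im p'\ge\Im p-2\pi$, whence $|p'|\ge|p|-2\pi$.

Consider an excursion of $\beta$ into $\{\Re z>x_p\}$ which takes place before $p'$ is reached. Its endpoints on $\{\Re z=x_p\}$ are at most $2\pi$ apart. Otherwise they would interlace with the endpoints of its translate by $2\pi i$, and the two arcs would meet. If the excursion leaves $\{\Re z\le x_p+\pi\}$, then it has length at least $2\pi$ within this half-plane, and we replace it by the segment between its endpoints. These finitely many replacements do not increase the length within the half-plane, and they produce a curve from $z_1$ to $p'$ lying entirely in it. The length of that curve is at least $|p'|-|z_1|$.
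\end{proof}

Let $\rho$ be the indicator function of $\Omega\cap\{\Re z\le x_p+\pi\}$. The vertical sections of $\Omega$ have measure at most $2\pi$, so
\begin{gather*}
\iint\rho^2\,dx\,dy\le2\pi(x_p+\pi-5)\le2\pi(x_p-1).
\end{gather*}
A curve in $\Omega$ from $\sigma$ to $E$ can be prolonged along $[z_1,z_0]$ so as to start at $z_1$. By Claim \ref{cl:length}, its $\rho$-length is at least $|p|-b$, which is positive since $|p|^2\ge tx_p>b^2$. By the Cauchy--Schwarz inequality and the definition of extremal distance,
\begin{gather*}
t\le\frac{|p|^2}{x_p}\le\frac{(|p|-b)^2}{x_p-1}+b^2\le2\pi\mathcal L+b^2.
\end{gather*}
The lemma follows from Beurling's theorem.
\end{proof}

We can now prove that (i) implies (ii). Assume (i), and let $f$ be holomorphic and zero-free on $\{|\zeta|>1\}$ with an essential singularity at $\infty$. The harmonic function $u:=-\log|f|$ is unbounded above and below near $\infty$. Take a component $D'$ of
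\begin{gather*}
\{|\zeta|>e^5\}\cap\{u<\min\nolimits_{|\zeta|=e^5}u\}.
\end{gather*}
It is unbounded by the minimum principle. Choose $r>e^5$ such that $\partial\bD_r$ meets $D'$, a number $c>\max_{e^5\le|\zeta|\le r}u$, and a component $D_0$ of $\{|\zeta|>r\}\cap\{u>c\}$. Then $u=c$ on $\partial D_0$. The unbounded connected set $\overline{\bD_r}\cup D'$ is disjoint from $D_0$, so it lies outside every Jordan curve in $D_0$. The minimum principle gives $u>c$ inside such a curve. Hence $D_0$ is simply connected.

On a ray from the origin which meets $D_0$, the zeros of $u-c$ in $\{|\zeta|\ge e^5\}$ are isolated. So this ray contains a point $\zeta_0\in D_0$ such that $[0,\zeta_0]\cap D_0$ is connected. Let $D$ and $z_0$ be the images of $D_0$ and $\zeta_0$ under a branch of the logarithm. Then $\exp$ is injective on $D\cup[5+i\Im z_0,z_0]$. Using a Riemann mapping, exhaust $D$ by an increasing sequence of relatively compact analytic Jordan domains $\Omega_k\ni z_0$. Lemma \ref{lem:spiral} applies to each of them with the same $b$. Put $U(z):=u(e^z)$ and
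\begin{gather*}
\Psi(t):=t+\int_0^{t+1}\Phi(s)\,ds.
\end{gather*}
This function is convex and increasing, and $\Psi(t)\ge t+\Phi(t)$. For $t_0>0$, the function $(\Psi\circ\tau-\Psi(t_0))^+$ is convex, hence subharmonic, on $\bH_+$. The harmonic functions $h_k$ on $\Omega_k$ which agree with it on $\partial\Omega_k$ therefore majorize it and increase with $k$. By Lemma \ref{lem:spiral},
\begin{gather*}
h_k(z_0)\le\frac8\pi e^{b^2/2}\int_{t_0}^\infty e^{-t/2}(1+\Phi(t+1))\,dt.
\end{gather*}
By (i), we can fix $t_0$ so that the right side is less than $U(z_0)-c$. By Harnack's theorem, $h:=\lim_kh_k$ is harmonic on $D$.

Define $V:=(U-c-h)^+$ on $D$ and $V:=0$ on $\bC\setminus D$. Since $0\le V\le U-c$ on $D$, the function $V$ is continuous and subharmonic on $\bC$. It is harmonic where it is positive, and $V(z_0)>0$. Apply Lemma \ref{lem:step} repeatedly, starting from $z_0$. Alternative (b) never occurs, as no two points of $D$ differ by $2\pi i$. We obtain a curve $\Gamma\subset D$ whose $k$-th piece ($k=0,1,\ldots$) has length less than $\ell$ and lies in $\{V>2^{k-1}V(z_0)\}$. Thus $\int_\Gamma e^{-V}|dz|<\infty$. Also $U\to\infty$ along $\Gamma$, and hence $\Re\Gamma\to\infty$, because $U$ is bounded on every strip $\{5\le\Re z\le x\}$. On $\Gamma$,
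\begin{gather*}
W(N(z))|f(e^z)e^z|\le e^{\Psi(\tau(z))-U(z)}\le e^{\Psi(t_0)-c}e^{-V(z)}.
\end{gather*}
Lemma \ref{lem:analytic}, applied to the middle term, yields a real-analytic curve which violates \eqref{eq:complete}. This proves (ii).

\medskip

For the converse, assume from now on that
\begin{gather}
\int_0^\infty e^{-t/2}\Phi(t)\,dt=\infty.\label{eq:diverge}
\end{gather}
Put $\mu:=1/(1-i\lambda)$, so that $\Re(1/\mu)=1$ and, by \eqref{eq:gauge}, $N(z)\ge\Re(z/\mu^2)$. Let $\cS$ be the space of univalent functions $\varphi$ on $\bD$ with $\varphi(0)=0$ and $\Re\varphi'(0)>0$, with the topology of locally uniform convergence. For $\varphi\in\cS$, we use those branches of
\begin{gather*}
L_\varphi(w):=\log(\varphi(w)/w)\qquad\text{and}\qquad\log\varphi'(w)
\end{gather*}
on $\bD$ which are principal at $0$. They depend continuously on $\varphi$.

We shall put a flat metric on $\bD$ in which the boundary is far away, except near finitely many points. Then we embed $\bD$ in the plane so that the weight is large enough near these points to close the remaining exits. Two preparations are needed.

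\begin{lemma}\label{lem:dense}
For each $\xi\in\partial\bD$, the functions $\varphi\in\cS$ satisfying
\begin{gather}
L_\varphi(w)=-2\mu\log|\xi-w|+O(1)\quad\text{as }w\to\xi\label{eq:exposed}
\end{gather}
are dense in $\cS$.
\end{lemma}

\begin{proof}
The function $\kappa(w):=w(1-w)^{-2\mu}$ satisfies
\begin{gather*}
\Re\frac{w\kappa'(w)}{\mu\kappa(w)}=\Re\frac{1+w}{1-w}>0
\end{gather*}
on $\bD$, so it is spirallike and hence univalent (see \cite[\S2.7]{D}). By dilation, it suffices to approximate a function $\varphi\in\cS$ which is univalent near $\overline\bD$. For large $A>0$, the function $\chi:=\kappa^{-1}\circ(\varphi/A)$ is univalent near $\overline\bD$ and maps $\overline\bD$ into $\bD$.

Join $\chi(-\xi)$ to $-1$ by a Jordan arc $l$ lying in $\bD\setminus\chi(\overline\bD)$ except for its endpoints. Let $J_n\subset\partial\bD$ be the open arc of length $1/n$ centered at $\xi$. The set
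\begin{gather*}
G_n:=\bD\setminus\bigl(l\cup\chi(\partial\bD\setminus J_n)\bigr)
\end{gather*}
is a simply connected domain containing $\chi(\bD)$, and each point of $\chi(\partial\bD)$ is a limit of points of $\partial G_n$. Let $\chi_n:\bD\to G_n$ be the conformal map with $\chi_n(0)=0$ and $\chi_n'(0)/\chi'(0)>0$. By Carath\'eodory's kernel theorem \cite[\S3.1]{D}, $\chi_n\to\chi$ locally uniformly. Since $G_n$ coincides with $\bD$ near $1$, the reflection principle gives a point $\xi_n\in\partial\bD$ near which $\chi_n$ extends conformally with $\chi_n(\xi_n)=1$.

We show that $\xi_n\to\xi$. The univalent map $g_n:=\chi_n^{-1}\circ\chi:\bD\to\bD$ satisfies $g_n(0)=0$ and $0<g_n'(0)\to1$, and $|g_n(w)|\to1$ as $w\to\partial\bD\setminus J_n$. By the Schwarz lemma and the Herglotz formula,
\begin{gather*}
\log\frac{w}{g_n(w)}=\int_{\overline{J_n}}\frac{s+w}{s-w}\,d\nu_n(s)
\end{gather*}
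with a positive measure $\nu_n$ of mass $-\log g_n'(0)\to0$. Let $J\subset\partial\bD\setminus\{\xi\}$ be a closed arc. For large $n$, the formula extends $g_n$ continuously to $J$ with values in $\partial\bD$, and $g_n(w)\to w$ uniformly on $J$. So $g_n(J)$ eventually contains any given closed arc in the interior of $J$. But $\xi_n\notin g_n(J)$, because $\chi_n\circ g_n=\chi$ is bounded away from $1$. As $J$ is arbitrary, $\xi_n\to\xi$.

The functions $A\kappa(\chi_n(\xi_nw/\xi))$ therefore converge to $\varphi$. They belong to $\cS$ for large $n$, and they satisfy \eqref{eq:exposed} since $\chi_n(\xi_n)=1$ and $\chi_n'(\xi_n)\ne0$.
\end{proof}

\begin{lemma}\label{lem:poisson}
Let $\psi:[0,\infty)\to[0,\infty)$ be non-decreasing with $\int_1^\infty\psi(s)s^{-2}ds=\infty$, and let $\epsilon>0$. Then there is a holomorphic function $F$ on $\bH_+$ such that $|F(z)-z|<\epsilon$ for $|z|\le3$,
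\begin{gather*}
\Re F(z)\le\psi(|z|)+4\Re z\quad\text{on }\bH_+,
\end{gather*}
and $\Re F(z)\le\psi(|z|)$ whenever $|z|$ is large enough.
\end{lemma}

\begin{proof}
Given $y_0>3$, choose $y_1>y_0$ such that $Y:=\{y\in\bR;y_0\le|y|\le y_1\}$ satisfies $\int_Y\psi(|y|/2)y^{-2}dy=\pi$. Put
\begin{gather*}
F(z):=\frac1\pi\int_Y\frac{\psi(|y|/2)}{z-iy}\,dy=\frac1\pi\int_Y\frac{z\,\psi(|y|/2)}{z^2+y^2}\,dy.
\end{gather*}
For $|z|\le3$ we have $|F(z)-z|\le27/(y_0^2-9)$, which is less than $\epsilon$ for large $y_0$. The real part of $F$ is a Poisson integral. The range $|y|\le2|z|$ contributes at most $\psi(|z|)$ to it. On the rest of $Y$ we have $|z-iy|\ge|y|/2$, so the rest contributes at most $4\Re z$, and it is empty if $|z|\ge y_1/2$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $P$ be a polynomial, $R\ge3$, $0<\epsilon<1$ and $\Lambda>0$. Then there are a polynomial $Q$ and $R'>R+1$ such that $|Q-P|<\epsilon$ on $\overline{\bD_R}$, and $I(e^Q,\Gamma)\ge\Lambda$ for every rectifiable curve $\Gamma$ in $\bH_+$ from $1$ to the line $\{\Re z=\log R'\}$.
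\end{lemma}

\begin{proof}
Put $r:=4R$ and $m:=r\min_{|\zeta|\le r}|e^{P(\zeta)}|$. Fix an open neighborhood $\cU_0$ of the map $w\mapsto rw$ in $\cS$ such that every $\varphi\in\cU_0$ satisfies $\varphi(\bD_{1/2})\supset\overline{\bD_R}$, $\varphi(\bD_{1/(2r)})\subset\bD$ and
\begin{gather}
|\Im L_\varphi(w)|<1,\qquad
\left|P(rw)-\log\frac{\varphi'(w)}{r}-P(\varphi(w))\right|<\frac\epsilon4
\quad\text{on }\overline{\bD_{1/2}}.\label{eq:nbhd}
\end{gather}

For an integer $d\ge2$, let $\xi_1,\ldots,\xi_d$ be the $d$-th roots of unity, and define on $\bD$
\begin{gather*}
S_j(w):=\frac{\xi_j+w}{\xi_j-w},\qquad
T(w):=\frac1d\sum_{j=1}^dS_j(w)=\frac{1+w^d}{1-w^d}.
\end{gather*}
On $\overline{\bD_{1/2}}$ we have $|S_j|\le3$ and $\Re T\ge1/3$. Since $|1-w^d|\le d|\xi_j-w|$, we also have
\begin{gather}
\max\{|T'(w)|,|S_j'(w)|\}\le\frac{2d^2}{|1-w^d|^2}\quad\text{on }\bD.\label{eq:derivative}
\end{gather}
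We choose three constants in turn. First, fix $d$ so large that
\begin{gather}
\frac{me^{d/2}}{32d^2}\ge3\Lambda,\qquad
|d(1-T(w))-2\log(1-w^d)|<\frac\epsilon4\quad\text{on }\overline{\bD_{1/2}}.\label{eq:d}
\end{gather}
Second, fix $s_0>3$ so large that the sets $\Delta_j:=\{w\in\bD;|S_j(w)|\ge s_0\}$ are pairwise disjoint and contained in $\{\Re(w^d)>0\}$, and that
\begin{gather}
\sum_{k\ne j}\Re S_k\le d/8\quad\text{on }\Delta_j.\label{eq:others}
\end{gather}
This is possible since $\Delta_j$ shrinks to $\xi_j$ as $s_0\to\infty$. Third, fix $B$ so large that the following holds. If a branch of $\log w$ along a curve in $\{1/(2r)\le|w|<1\}$ starts with $|\Im\log w|<1$ and reaches $|\log w|>B$, then the curve has length at least $12e^{3d}\Lambda/m$ within $\{\Re(w^d)\le0\}$. This holds for large $B$ because the curve must then wind many times around $0$.

We construct non-empty open sets $\cU_0\supset\cU_1\supset\cdots\supset\cU_d$. Given $\cU_{j-1}$, use Lemma \ref{lem:dense} to find $\varphi_j\in\cU_{j-1}$ satisfying \eqref{eq:exposed} at $\xi_j$. Since $\Re(1/\mu)=1$, there are constants $C_j$ and $t_j\ge\max\{s_0,e^{C_j/2}\}$ such that
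\begin{gather}
\Re\frac{L_\varphi(w)}{\mu^2}-\frac{B}{|\mu|^2}>2\log|S_j(w)|-C_j\label{eq:open}
\end{gather}
for $\varphi=\varphi_j$ and $|S_j(w)|\ge t_j$. Put $\psi_j(s):=\Phi(2\log s-C_j)$ for $s\ge t_j$, and $\psi_j(s):=0$ for $s<t_j$. Then $\int_1^\infty\psi_j(s)s^{-2}ds=\infty$ by \eqref{eq:diverge}. Let $F_j$ be given by Lemma \ref{lem:poisson} for $\psi_j$ and $\epsilon/(4d)$, and choose $s_j\ge t_j$ such that $\Re F_j(z)\le\psi_j(|z|)$ for $|z|\ge s_j$. As $\Re T$ vanishes on $\partial\bD\setminus\{\xi_1,\ldots,\xi_d\}$, the set
\begin{gather*}
K_j:=\{w\in\bD;\Re T(w)\ge1/16,\ t_j\le|S_j(w)|\le s_j+1\}\subset\Delta_j
\end{gather*}
is compact. Let $\cU_j$ consist of those $\varphi\in\cU_{j-1}$ which satisfy \eqref{eq:open} on $K_j$. It is open and contains $\varphi_j$.

Now fix $\varphi\in\cU_d$. Define holomorphic functions $q$ on $\bD$ and $\tilde P$ on $\varphi(\bD)$ by
\begin{gather*}
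q(w):=d-\sum_{j=1}^dF_j(S_j(w))-2\log(1-w^d),\\
\tilde P(\varphi(w)):=P(rw)+q(w)-\log\frac{\varphi'(w)}{r}.
\end{gather*}
By \eqref{eq:d} and the choice of $F_j$, we have $|q|<\epsilon/2$ on $\overline{\bD_{1/2}}$. So $|\tilde P-P|<3\epsilon/4$ on $\overline{\bD_R}$ by \eqref{eq:nbhd}. Moreover, for $\zeta=\varphi(w)$,
\begin{gather}
|e^{\tilde P(\zeta)}||d\zeta|\ge m|e^{q(w)}||dw|.\label{eq:pullback}
\end{gather}
The set
\begin{gather*}
K:=\{w\in\bD;\Re T(w)\ge1/16,\ |S_j(w)|\le s_j+1\text{ for all }j\}
\end{gather*}
is compact and contains $\overline{\bD_{1/2}}$. Choose $R'>R+1$ with $\varphi(K)\subset\bD_{R'}$.

Let $\Gamma$ be as in the statement. The curve $\exp\Gamma$ starts at $e\in\varphi(\bD_{1/2})$ and leaves $\varphi(K)$. Let $\Gamma_0$ be the initial arc of $\Gamma$ which ends when $\exp\Gamma$ first reaches $\varphi(\partial K)$.

\begin{claim}\label{cl:cost}
$I(e^{\tilde P},\Gamma_0)\ge3\Lambda$.
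\end{claim}

\begin{proof}
The curve $w:=\varphi^{-1}(\exp\Gamma_0)$ lies in $K\cap\{|w|\ge1/(2r)\}$. Along it, $\Gamma_0-L_\varphi(w)$ is a branch of $\log w$, which starts with $|\Im\log w|<1$ by \eqref{eq:nbhd}.

Suppose first that $|\log w|>B$ somewhere on the curve. On $\{\Re(w^d)\le0\}$, we have $|T|\le1$ and $\psi_j(|S_j|)=0$ for all $j$. Hence $\sum_j\Re F_j(S_j)\le4d$ and $|e^q|\ge e^{-3d}/4$ there. The claim follows from \eqref{eq:pullback}, $W\ge1$ and the choice of $B$.

Suppose next that $|\log w|\le B$ throughout. Whenever $|S_j(w)|\ge t_j$, we have $w\in K_j$, so \eqref{eq:open} gives
\begin{gather*}
N(\Gamma_0)\ge\Re\frac{L_\varphi(w)+\log w}{\mu^2}>2\log|S_j(w)|-C_j.
\end{gather*}
As the sets $\Delta_j$ are disjoint, $\Phi(N(\Gamma_0))\ge\sum_j\psi_j(|S_j(w)|)$ on the whole curve. Thus
\begin{gather*}
I(e^{\tilde P},\Gamma_0)\ge m\int e^{d-\Theta(w)}\frac{|dw|}{|1-w^d|^2},\qquad
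\Theta:=\sum_{j=1}^d\bigl(\Re F_j(S_j)-\psi_j(|S_j|)\bigr).
\end{gather*}
Where $\Re T\le1/8$, we have $\Theta\le4d\,\Re T\le d/2$. Where $|S_j|\ge s_j$, the $j$-th term of $\Theta$ is non-positive, so $\Theta\le d/2$ by \eqref{eq:others}. The curve runs from $\bD_{1/2}$ to $\partial K$, so it crosses either $\{1/16\le\Re T\le1/8\}$ or one of the sets $\{s_j\le|S_j|\le s_j+1\}$. By \eqref{eq:derivative} and \eqref{eq:d}, this crossing contributes at least $me^{d/2}/(32d^2)\ge3\Lambda$.
\end{proof}

Since $\varphi(\bD)$ is simply connected, Runge's theorem gives a polynomial $Q$ with $|Q-\tilde P|<\epsilon/4$ on $\varphi(K)$. Then $|Q-P|<\epsilon$ on $\overline{\bD_R}$, and $I(e^Q,\Gamma)\ge3\Lambda e^{-1/4}\ge\Lambda$ by Claim \ref{cl:cost}.
\end{proof}

It remains to iterate Lemma \ref{lem:key}. Starting from $P_0(\zeta):=\zeta$ and $R_0:=3$, we obtain for $k\ge1$ polynomials $P_k$ and radii $R_k>R_{k-1}+1$ such that $|P_k-P_{k-1}|<2^{-k}$ on $\overline{\bD_{R_{k-1}}}$, and $I(e^{P_k},\Gamma)\ge k$ for all rectifiable curves $\Gamma$ in $\bH_+$ from $1$ to $\{\Re z=\log R_k\}$. The limit $H:=\lim_kP_k$ is entire, and $|H-P_k|\le1$ on $\overline{\bD_{R_k}}$ for every $k\ge0$. The case $k=0$ shows that $H$ is non-constant. So $f:=e^H$ is zero-free and transcendental.

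Let $\Gamma$ be a locally rectifiable curve in $\bH_+$ with $\Re\Gamma\to\infty$. Adding an initial segment changes $I(f,\Gamma)$ by a finite amount, so we may assume that $\Gamma$ starts at $1$. Its part up to the first point on $\{\Re z=\log R_k\}$ contributes at least $k/e$ to $I(f,\Gamma)$. Hence $I(f,\Gamma)=\infty$, and Theorem \ref{th:main} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:poles}]
Suppose that $\Phi(t)=O(t)$, and that $f$ is meromorphic and zero-free on $\{|\zeta|>1\}$ but not meromorphic at $\infty$. Then $1/f$ is holomorphic with an essential singularity at $\infty$. The function $V(z):=\log^+|1/f(e^z)|$ on $\bH_+$ is continuous, subharmonic, $2\pi i$-periodic, and harmonic where it is positive. The function $M(x):=\max_{\Re z=x}V(z)$ is convex by the three circles theorem, and $M(x)/x\to\infty$ by Cauchy's inequalities. Choose $x_*\ge10\ell$ such that, for $x\ge x_*$, $M$ is increasing and $M(x+1)\ge M(x)+1$. Then choose $z_0$ with $\Re z_0>x_*$ and
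\begin{gather}
V(z_0)>1+\max_{1\le x\le x_*}M(x).\label{eq:start}
\end{gather}

We construct points $z_k$ with $x_k:=\Re z_k>x_*$ and $v_k:=V(z_k)\ge v_0+k$, and curves $\alpha_k\subset\{V>v_k/2\}$ from $z_k$ to $z_{k+1}$. Given $z_k$, Lemma \ref{lem:step} provides a curve from $z_k$ to a point $z'$. In case (a), this curve is $\alpha_k$, and $z_{k+1}:=z'$. In case (b), periodicity gives $V>v_k/2$ on the whole vertical line through $z'$. We then prolong the curve along this line to a point $z_{k+1}$ with
\begin{gather*}
|\Im z_{k+1}|\le\pi,\qquad v_{k+1}=M(x_{k+1})\ge M(x_k)+1.
\end{gather*}
In both cases $v_{k+1}\ge v_k+1$ and $x_{k+1}\ge x_k-\ell\ge1$, so $x_{k+1}>x_*$ by \eqref{eq:start}. Since $v_k\to\infty$, we have $x_k\to\infty$. Hence the union $\Gamma$ of the curves $\alpha_k$ satisfies $\Re\Gamma\to\infty$.

Put $\tau_k:=\tau(z_k)$. As $\ell\le x_k/10$, we have $\tau\le3\tau_k/2$ on $\bD_\ell(z_k)$. In case (b), also $\tau_{k+1}\le x_{k+1}+1\le3\tau_k/2$. By the convexity of $\tau$, it follows that $\tau\le3\tau_k/2$ on all of $\alpha_k$. The length of $\alpha_k$ is at most $\ell+\pi+|z'|\le2\tau_k$, because $|z'|\le\tau(z')$. The two cases give
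\begin{gather*}
\frac{\tau_{k+1}}{v_{k+1}}\le\max\left\{\frac34\cdot\frac{\tau_k}{v_k},\ \frac{x_{k+1}+1}{M(x_{k+1})}\right\},
\end{gather*}
so $\tau_k/v_k\to0$. Choose $A>0$ such that $\Phi(t)+t\le A(t+1)$ for $t\ge0$. For all large $k$,
\begin{gather*}
\int_{\alpha_k}e^{A(\tau(z)+1)}|f(e^z)||dz|\le2\tau_k\exp\left(A+\frac32A\tau_k-\frac{v_k}2\right)\le e^{-v_k/4}\le e^{-k/4}.
\end{gather*}
The integrand majorizes $W(N(z))|f(e^z)e^z|$ and is continuous off the poles of $f(e^z)$. By Lemma \ref{lem:analytic}, some real-analytic curve violates \eqref{eq:complete}.

Conversely, suppose that $\limsup_{t\to\infty}\Phi(t)/t=\infty$. Choose $t_n\ge1$ with $t_{n+1}>t_n+1$ and $\Phi(t_n)\ge n(t_n+1)$, and consider the transcendental entire function
\begin{gather*}
g(\zeta):=\sum_{n=1}^\infty2^{-n}\left(e^{-t_n-1}\zeta\right)^n.
\end{gather*}
For $|\zeta|\le e^{t_j+1}$, the $n$-th term has modulus at most $2^{-n}$ if $n\ge j$, and at most $2^{-n}e^{j(t_j+1)}$ if $n<j$. Thus $|g(\zeta)|\le W(t_j)$ there. The function $f:=1/g$ has no zeros and is not meromorphic at $\infty$. Since $N(z)\ge\Re z$, we have $W(N(\log\zeta))|f(\zeta)|\ge1$ on each annulus $\{t_j\le\log|\zeta|\le t_j+1\}$. A curve tending to $\infty$ crosses all but finitely many of these annuli, so it satisfies \eqref{eq:complete}.
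\end{proof}

\begin{thebibliography}{99}

\bibitem{A}
{\sc Ahlfors,~L.~V.} Untersuchungen zur Theorie der konformen Abbildung und der ganzen Funktionen, {\em Acta Soc. Sci. Fenn. Nova Ser. A}, {\bf 1}, 9 (1930), 1--40.

\bibitem{BBH}
{\sc Barth,~K.~F., Brannan,~D.~A.{\rm\ and }Hayman,~W.~K.} The growth of plane harmonic functions along an asymptotic path, {\em Proc. London Math. Soc.} (3), {\bf 37} (1978), 363--384.

\bibitem{D}
{\sc Duren,~P.~L.} {\em Univalent functions}, Springer-Verlag, New York (1983).

\bibitem{FW}
{\sc Forstneri\v{c},~F.{\rm\ and }Wold,~E.~F.} Bordered Riemann surfaces in $\bC^2$, {\em J. Math. Pures Appl.}, {\bf 91} (2009), 100--114.

\bibitem{GM}
{\sc Garnett,~J.~B.{\rm\ and }Marshall,~D.~E.} {\em Harmonic measure}, Cambridge University Press, Cambridge (2005).

\bibitem{H}
{\sc Huber,~A.} On subharmonic functions and differential geometry in the large, {\em Comment. Math. Helv.}, {\bf 32} (1957), 13--72.

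\bibitem{JX}
{\sc Jorge,~L.~P.~de~M.{\rm\ and }Xavier,~F.} A complete minimal surface in $\bR^3$ between two parallel planes, {\em Ann. of Math.} (2), {\bf 112} (1980), 203--206.

\bibitem{LRW}
{\sc Lewis,~J., Rossi,~J.{\rm\ and }Weitsman,~A.} On the growth of subharmonic functions along paths, {\em Ark. Mat.}, {\bf 22} (1984), 109--119.

\bibitem{OY}
{\sc Okuyama,~Y.{\rm\ and }Yamanoi,~K.} A generalization of a completeness lemma in minimal surface theory, arXiv:1402.0938 (2014).

\bibitem{O}
{\sc Osserman,~R.} {\em A survey of minimal surfaces}, Dover, New York, second edition (1986).

\bibitem{RW}
{\sc Rossi,~J.{\rm\ and }Weitsman,~A.} The growth of entire and harmonic functions along asymptotic paths, {\em Comment. Math. Helv.}, {\bf 60} (1985), 1--14.

\bibitem{UY}
{\sc Umehara,~M.{\rm\ and }Yamada,~K.} Applications of a completeness lemma in minimal surface theory to various classes of surfaces, {\em Bull. Lond. Math. Soc.}, {\bf 43} (2011), 191--199; Corrigendum, {\bf 44} (2012), 617--618.

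\bibitem{Wh}
{\sc Whitney,~H.} Analytic extensions of differentiable functions defined in closed sets, {\em Trans. Amer. Math. Soc.}, {\bf 36} (1934), 63--89.

\bibitem{Wu}
{\sc Wu,~J.-M.} Length of paths for subharmonic functions, {\em J. London Math. Soc.} (2), {\bf 32} (1985), 497--505.

\end{thebibliography}

\end{document}
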